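\documentclass[12pt]{article}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand{\mr}{\mathring}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\intr}{int}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{maincor}{Corollary \ref{betti}}

\begin{document}

\title{Taut branched surfaces from matching brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma$ be a fibered face of the Thurston norm ball of a closed hyperbolic 3-manifold. Landry proved that one taut branched surface spans $\sigma$ if no cusp of the associated veering triangulation has more than two ladderpole vertex classes. We give a short combinatorial proof, in which the branched surface is written down by matching the brackets in two cyclic words.
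\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented hyperbolic 3-manifold, and let $\sigma$ be a closed face of its Thurston norm ball. A branched surface \textbf{spans} $\sigma$ if it carries a representative of every integral class in the cone over $\sigma$. Oertel \cite{Oe} proved that these classes are carried by finitely many taut branched surfaces, and asked whether one is enough. We give a short proof of the following partial answer for fibered faces, which is the main theorem of Landry's paper \cite{La18}.

\begin{mainthm}[Main Theorem]
Suppose that $\sigma$ is fibered and that, for each boundary torus $T$ of $\mr M$, at most two vertex classes of $\sigma$ are ladderpole at $T$. Then $\sigma$ is spanned by a taut homology branched surface in $M$.
\end{mainthm}

Here $\mr M$ is the exterior of the singular orbits of the suspension flow of $\sigma$. The remaining terms are explained in Section \ref{background}.

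Sterba-Boatwright \cite{SB} showed that Oertel's question has a negative answer in general. Mosher \cite{Mo} gave a positive answer for fibered faces whose vertices all pair positively with every singular orbit. Landry's theorem contains Mosher's, and it was extended to manifolds with boundary in \cite[Appendix B]{La19}. It has the following consequence, also from \cite{La18}.

\begin{maincor}
When $b_2(M)\le 3$, every fibered face is spanned by a taut homology branched surface.
\end{maincor}

We keep the plan of \cite{La18}: carry the vertex classes on Agol's veering triangulation of $\mr M$, close the resulting surfaces up with disks and annuli, and take their branched sum. One must then show that the closed surfaces minimize the norm and that their branched sum has enough closed transversals. In \cite{La18} the first point rests on Mosher's theorem on surfaces almost transverse to a flow. For the second, the annuli are chosen to minimize a complexity, and ``sinks'' and ``sources'' are excluded by surgery.

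Our proof needs no almost transversality, no minimization and no surgery. The first point is settled by counting triangles. For the second, we fiber each filling torus by circles that are tangent to the annuli and transverse to the disks. The disks then become irrelevant, since one can get behind a disk by going forward around a circle. The annuli become chords in the base, and we choose them explicitly. The chords of one class all point away from a fixed point, which excludes sinks. Those of the other class all point toward a fixed point, which excludes sources. This also explains the number two in the theorem.

The triangle count is not new. It evaluates the combinatorial Euler class, which goes back to Lackenby \cite{Lac} and is developed in \cite{La22,LMT24,LMT}. Lemma \ref{criterion} is essentially Oertel's, and the alternative between meridians and ladderpoles in Lemma \ref{boundary} appears in \cite{La18}. We include proofs of all three. Our contribution is the way the solid tori are filled. Apart from the foundational work of Thurston and Fried, we quote only Theorem \ref{agol} and Lemma \ref{ladders}.

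\section{Background}\label{background}

\subsection{Notation}

Homology has real coefficients, surfaces are properly embedded and cooriented, and a dot denotes algebraic intersection number. From now on $\sigma$ is a closed fibered face and $\cone(\sigma)=\R_{\ge0}\,\sigma$.

By Fried \cite{Fr}, there is a pseudo-Anosov flow $\phi$ on $M$ with a cross section in every primitive integral class of $\intr\cone(\sigma)$. We call these cross sections \textbf{fibers}. Let $c$ be the union of the singular orbits of $\phi$, let $U$ be an open tubular neighborhood of $c$, and put $\mr M=M\setminus U$. Each component $T$ of $\partial\mr M$ bounds a solid torus $V_T\subset\overline U$, whose core is an orbit $c_T$. A fiber $F$ can be arranged to meet $U$ in $[F]\cdot c$ meridional disks, and we write $\mr F=F\setminus U$. The corresponding map
\[
H_2(M)\to H_2(M,U)\cong H_2(\mr M,\partial\mr M),\qquad \alpha\mapsto\mr\alpha,
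\]
is injective because $H_2(U)=0$.

\subsection{Thurston norm}

For a surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. For an integral class $\alpha\in H_2(M)$, let $x(\alpha)$ be the least value of $\chi_-$ on a representative. Thurston \cite{Th} proved that $x$ extends to a norm whose unit ball is a rational polyhedron, and that $x([F])=-\chi(F)$ for every fiber $F$. In particular $x$ is linear on $\cone(\sigma)$. The \textbf{vertex classes} $v_1,\dots,v_n$ are the primitive integral classes on the rays through the vertices of $\sigma$.

\subsection{Taut branched surfaces}

A cooriented branched surface $B$ has a neighborhood $N(B)$ foliated by oriented intervals, which we call \textbf{ties}. A surface is \textbf{carried} by $B$ if it lies in $N(B)$ and the ties cross it positively. Carried surfaces correspond to nonnegative integer weights on the sectors of $B$ that satisfy the branching equations. Their homology classes and Euler characteristics are linear in the weights. A surface is \textbf{fully carried} if all its weights are positive.

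We call $B$ a \textbf{homology branched surface} if every tie extends to a loop that meets $N(B)$ only in positively traversed ties. We call $B\subset M$ \textbf{taut} if every carried surface $S$ is incompressible and has $\chi_-(S)=x([S])$.

\begin{lemma}\label{cone}
Let $B$ be a cooriented branched surface in a compact oriented 3-manifold $Z$. The classes in $H_2(Z,\partial Z)$ given by nonnegative real weights form a closed convex cone. Every integral class in this cone is represented by a carried surface.
\end{lemma}

\begin{proof}
The weights form a rational polyhedral cone, and hence so do their classes. An integral class $\alpha$ in the latter cone comes from rational weights, so $m\alpha=[S]$ for some $m\ge1$ and some carried surface $S$. As in \cite{Th}, label the components of $Z\setminus S$ by $\Z/m$ so that crossing $S$ positively adds one. This is possible because every loop meets $S$ algebraically a multiple of $m$ times. The labels split $S$ into $m$ homologous subsurfaces, each of which represents $\alpha$.
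\end{proof}

Let $S_1,\dots,S_n\subset M$ be surfaces in general position. Pinching them together along their intersections, as their coorientations dictate, gives a cooriented branched surface called their \textbf{branched sum}. It has a regular neighborhood of $\bigcup S_j$ as its tie neighborhood. It carries each $S_j$, and every sector receives positive weight from some $S_j$. A path is \textbf{positive} if it meets the $S_j$ only in positive transverse crossings.

\begin{lemma}[cf.\ \cite{Oe}]\label{criterion}
Suppose that $[S_j]=v_j$ and $-\chi(S_j)=x(v_j)$ for each $j$, and that there is a positive path from any point of $M\setminus\bigcup S_j$ to any other. Then the branched sum of the $S_j$ is a taut homology branched surface spanning $\sigma$.
\end{lemma}

\begin{proof}
It spans $\sigma$ by Lemma \ref{cone}. Every tie can be closed up by a positive path, which we may take to avoid the double curves and to cross the $S_j$ along ties. So it is a homology branched surface. Consequently each component of a carried surface is homologically nontrivial. As $M$ is hyperbolic, each such component has genus at least two.

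Let $S$ be carried. For large $m$, subtracting the weights of $S$ from those of $m\sum S_j$ leaves the weights of a carried surface $S'$. Then
\[
\chi_-(S)+\chi_-(S')=m\sum x(v_j)=x\Big(m\sum v_j\Big)\le x([S])+x([S']),
\]
which forces $\chi_-(S)=x([S])$. A compression of $S$ would lower $\chi_-$ without changing the class, so $S$ is incompressible.
\end{proof}

\subsection{Veering triangulations}

Let $\tau$ be Agol's veering triangulation of $M\setminus c$, truncated so that it decomposes $\mr M$. Its faces are cooriented, and each tetrahedron has two inward and two outward faces. Its 2-skeleton is a cooriented branched surface $B_\tau\subset\mr M$ whose complementary regions are the tetrahedra. The triangulation can be built in layers on any fiber, and the result is independent of the fiber. We use this in the following form.

\begin{theorem}[Agol \cite{Ag}; see \cite{MT} for independence of the fiber]\label{agol}
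For every fiber $F$, some union of parallel copies of $\mr F$ is isotopic to a surface fully carried by $B_\tau$.
\end{theorem}

The \textbf{dual graph} $\Gamma\subset\mr M$ has a vertex in each tetrahedron and an edge crossing each face positively. It is connected, and every vertex has two incoming and two outgoing edges. Therefore $\Gamma$ is a 1-cycle, and it contains a directed path from any vertex to any other.

\subsection{The boundary of $\mr M$}

On each component $T$ of $\partial\mr M$, the branched surface $B_\tau$ traces a cooriented train track.

\begin{lemma}[Futer--Gu\'eritaud {\cite[\S2]{FG}}]\label{ladders}
The track $B_\tau\cap T$ contains disjoint smooth essential closed curves, called \textbf{ladderpoles}, which pass through all its switches and cut $T$ into annuli, called \textbf{ladders}. Every other branch is a \textbf{rung}, running from one side of a ladder to the other. Each ladder has rungs, and has an oriented core curve that crosses each of them once, positively.
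\end{lemma}

Following \cite{La18}, an integral class $\alpha\in H_2(M)$ is \textbf{ladderpole at $T$} if $\mr\alpha$ is represented by a surface $Y$, carried by $B_\tau$, for which $Y\cap T$ is nonempty and runs only along ladderpoles. (Allowing $Y\cap T$ to be empty would only make the hypothesis of the main theorem more restrictive.)

\section{Returning to Oertel's question}

\subsection{Surfaces carried by $B_\tau$}

\begin{lemma}\label{euler}
Let $\alpha\in\cone(\sigma)$ be integral. Then $\mr\alpha$ is represented by a surface carried by $B_\tau$, and every such surface $Y$ satisfies
\[
-\chi(Y)-\alpha\cdot c=x(\alpha).
\]
\end{lemma}

\begin{proof}
The rays through fibers are dense in $\cone(\sigma)$, so the first claim follows from Theorem \ref{agol} and Lemma \ref{cone}.

The surface $Y$ is glued from $\alpha\cdot\Gamma$ truncated ideal triangles, so $-\chi(Y)=\frac12\,\alpha\cdot\Gamma$. The left side of the formula is therefore the linear function $\frac12\,\alpha\cdot\Gamma-\alpha\cdot c$ of $\alpha$. When $Y$ consists of $m$ copies of $\mr F$ for a fiber $F$, its value is $-m\chi(F)=x(m[F])$. By density it equals $x$ on all of $\cone(\sigma)$.
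\end{proof}

\begin{lemma}\label{boundary}
Each component $T$ of $\partial\mr M$ has a fibration by oriented circles, not meridians of $V_T$, with the following property. Any surface $Y$ that is carried by $B_\tau$ and represents $\mr\alpha$, for some $\alpha\in H_2(M)$, can be slid along the ties so that one of these holds:
\begin{enumerate}
\item[(i)] $Y\cap T$ consists of exactly $\alpha\cdot c_T$ meridians (possibly none), and the circles cross them positively;
\item[(ii)] $Y\cap T$ is a nulhomologous union of circles, $\alpha\cdot c_T=0$, and $\alpha$ is ladderpole at $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a meridian, cooriented in the direction of $c_T$, and let $k=\alpha\cdot c_T$. Then $Y\cap T$ is homologous to $k\mu$. So if $\lambda$ is the core of a ladder,
\begin{equation}\label{rungs}
k\,(\lambda\cdot\mu)=\text{the total weight of $Y$ on the rungs of that ladder}.
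\end{equation}
Applying this to a surface from Theorem \ref{agol} gives $\lambda\cdot\mu>0$. Hence the cores are not meridians, and they are all oriented the same way.

If $k=0$, no rung has weight, so $Y\cap T$ is empty or runs only along ladderpoles. Suppose $k\ne0$. Each component of $Y\cap T$ either follows a ladderpole or is crossed by some core, always positively, so it is essential. The components are disjoint and their total class is $k\mu$, so they are meridians. The cores cross them positively, so there are exactly $k$ of them.

It remains to arrange the position of these curves. Around each ladderpole take a thin annulus $R=S^1\times[0,1]$ in $N(B_\tau)\cap T$ whose segments $\{s\}\times[0,1]$ lie in ties. Choose these annuli so that each rung crosses their boundaries transversely, once near each end. The rest of $T$ consists of annuli spanned by disjoint subarcs of rungs. Extend the circles $S^1\times\{t\}$ to a fibration of $T$ transverse to these subarcs, and orient the circles like the cores.

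Slide $Y$ so close to $B_\tau$ that, outside the interiors of the annuli $R$, the circles cross $Y\cap T$ positively. Inside $R$, the components of $Y\cap R$ are transverse to the segments $\{s\}\times[0,1]$. If $k=0$ they are closed curves, and we slide them onto circles. If $k\neq0$ they are arcs, and each joins the two sides of $R$, since all crossings with $\partial R$ are positive. Slide these arcs to straight segments with the same endpoints, which keeps them disjoint, and round the corners. The circles now cross them positively.
\end{proof}

\subsection{A lemma concerning chords}

Let $\Delta$ be a round disk. A finite set of cooriented points of $\partial\Delta$ is \textbf{balanced} if exactly half of them are cooriented clockwise. A \textbf{matching} of such a set is a family of disjoint cooriented straight chords with these cooriented endpoints. A path in $\Delta$ is positive if it crosses chords only positively.

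\begin{lemma}\label{chords}
Any two disjoint balanced sets $P,Q\subset\partial\Delta$, possibly empty, have matchings such that every point off the chords has a positive path to $\partial\Delta$ and a positive path from $\partial\Delta$.
\end{lemma}

\begin{proof}
Travel counterclockwise around $\partial\Delta$. Write an opening bracket at each point of $P$ that is cooriented counterclockwise, and a closing bracket at each other point of $P$. Start at a point $a$ where the running count of opening minus closing brackets is least. Read from $a$, the word is correctly bracketed, and we join matching brackets by chords. This gives a matching of $P$ in which every chord is cooriented \emph{away from} $a$. The same construction with coorientations reversed gives a matching of $Q$ in which every chord is cooriented \emph{toward} some point $b$.

Let $C$ be a complementary region of the chords that misses $\partial\Delta$ (Figure \ref{figure}). It is a convex polygon whose sides alternate between the two matchings, so it has at least two sides from each. Two sides from the same matching lie on disjoint chords, so the parts of $\Delta$ that they cut off from $C$ are disjoint. Hence some $P$-side does not separate $C$ from $a$, and this side is cooriented out of $C$. Likewise some $Q$-side does not separate $C$ from $b$, and this side is cooriented into $C$.

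Starting anywhere, we can therefore keep leaving regions through outward sides until we reach a region that meets $\partial\Delta$. The process stops because a positive path cannot cross a chord twice. Going backward through inward sides gives the other path.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7,>=stealth]
\draw (0,0) circle (1);
\draw[very thick] (-.893,.45)--(.893,.45);
\draw[very thick] (-.893,-.45)--(.893,-.45);
\draw[very thick,densely dashed] (.45,-.893)--(.45,.893);
\draw[very thick,densely dashed] (-.45,-.893)--(-.45,.893);
\draw[->] (0,.45)--(0,.7);
\draw[->] (0,-.45)--(0,-.7);
\draw[->] (.45,0)--(.2,0);
\draw[->] (-.45,0)--(-.2,0);
\fill (-1,0) circle (.03) node[left] {$a$};
\fill (0,1) circle (.03) node[above] {$b$};
\node at (0,0) {$C$};
\end{tikzpicture}
\caption{The solid chords point away from $a$, so $C$ has an exit. The dashed chords point toward $b$, so $C$ has an entrance.}
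\label{figure}
\end{figure}

\subsection{Main theorem}

\begin{theorem}\label{main}
Suppose that, for each boundary torus $T$ of $\mr M$, at most two vertex classes of the fibered face $\sigma$ are ladderpole at $T$. Then $\sigma$ is spanned by a taut homology branched surface in $M$.
\end{theorem}

\begin{proof}
By Lemma \ref{euler} there are surfaces $Y_j$, carried by $B_\tau$, representing the classes $\mr v_j$. Position them as in Lemma \ref{boundary} along every boundary torus, with different $Y_j$ using different circles in case (ii).

\medskip\noindent\emph{Closing up the surfaces.}
Fix a boundary torus $T$. Its circles are not meridians, so they extend to a Seifert fibration of $V_T$. That is, $V_T$ is the quotient of $D^2\times\R$ by $(w,z)\mapsto(\rho w,z+1)$ for a rotation $\rho$ of finite order, and the circles are the images of the lines $\{w\}\times\R$. Identify the space of circles with a round disk $\Delta$, and let $\pi\colon V_T\to\Delta$ be the projection.

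If $Y_j$ is in case (i), its meridians lift to disjoint graphs of functions $\partial D^2\to\R$. Extend these functions harmonically over $D^2$. Harmonic extension preserves strict inequalities and commutes with the deck group. So the new graphs descend to disjoint disks that cap off $Y_j\cap T$ and are crossed positively by the circles.

By hypothesis, at most two of the $Y_j$ are in case (ii). Their boundaries on $T$ project to disjoint balanced subsets of $\partial\Delta$. Match these sets by Lemma \ref{chords}, and adjust the identification of the base with $\Delta$, rel boundary, so that $\pi(c_T)$ lies on no chord. The preimages of the chords are cooriented annuli that cap off these surfaces along $T$.

Doing this at every torus extends $Y_j$ to a closed surface $S_j$. It represents $v_j$ because $\alpha\mapsto\mr\alpha$ is injective. We added $v_j\cdot c$ disks and some annuli, so Lemma \ref{euler} gives
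\[
-\chi(S_j)=-\chi(Y_j)-v_j\cdot c=x(v_j).
\]
The annuli are already in general position with respect to one another. A small perturbation of the other pieces puts the $S_j$ in general position, while keeping the $Y_j$ carried and the disks transverse to the circles.

\medskip\noindent\emph{Finding positive paths.}
By Lemma \ref{criterion}, it remains to find a positive path from any point off the $S_j$ to any other.

Suppose first that both points lie in $\mr M$. Ties of $N(B_\tau)$ are positive paths. Following ties if necessary, forward from the first point and backward from the second, we may assume that both points lie outside $N(B_\tau)$. A directed path in $\Gamma$ between their tetrahedra then gives a positive path between them.

It now suffices to show that a generic point $p\in V_T$ has positive paths to and from $T$. Take the two paths that Lemma \ref{chords} provides for $\pi(p)$, avoiding $\pi(c_T)$, and lift them to generic paths in $V_T$ that start and end at $p$, respectively. The lifts cross the annuli positively. Wherever a lift crosses a disk negatively, replace the crossing by a forward trip around the circle through that point. This trip leads from the positive side of the disk to its negative side, misses the annuli, and crosses disks only positively. The resulting paths are positive.
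\end{proof}

Lemma \ref{chords} fails for three sets. Take six alternately cooriented points near the vertices of a regular hexagon, and let each opposite pair be one set. In general position the three chords bound a triangle whose sides all point in or all point out. So this argument does not remove the hypothesis of Theorem \ref{main}.

\begin{corollary}[\cite{La18}]\label{betti}
When $b_2(M)\le 3$, every fibered face is spanned by a taut homology branched surface.
\end{corollary}

\begin{proof}
By \eqref{rungs}, a class that is ladderpole at $T$ pairs to zero with $c_T$. This pairing is positive on $\intr\cone(\sigma)$, so its zero set in $\sigma$ is a proper face, possibly empty. Since $\dim\sigma\le2$, that face has at most two vertices, and Theorem \ref{main} applies.
\end{proof}

\end{document}
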